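# Approximately stable foliations from one inequality: a short proof and a correction of Mounoud's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mounoud's main theorem asserts that a divergent sequence of isometries between converging Lorentzian metrics on a closed manifold produces a totally geodesic lightlike foliation. We show by an explicit example that this is false as stated. We then prove the correct statement: every such sequence produces a *lamination*, and Mounoud's full conclusion holds exactly when, along a subsequence, the derivatives blow up uniformly on the whole manifold. The proof uses one differential inequality, the Arzelà–Ascoli theorem and Gronwall's lemma. It needs only $C^1$ convergence of the metrics, and it reproves Zeghib's foliation theorem. We also give a one-paragraph proof of Mounoud's flatness theorem for tori.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $m\ge2$. Metrics and diffeomorphisms are smooth. Norms refer to a fixed auxiliary Riemannian metric.

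A **system** consists of Lorentzian metrics $g_n,h_n,g,h$ and diffeomorphisms $\varphi_n$ such that
$$\varphi_n^*h_n=g_n,\qquad g_n\to g\ \text{ and }\ h_n\to h\ \text{ in } C^1,\qquad \sup_{n,x}\|D_x\varphi_n\|=\infty .$$
The inverse of $D_x\varphi_n$ is its adjoint with respect to $g_n$ and $h_n$, so these two linear maps have uniformly comparable norms. In particular the $\varphi_n^{-1}$ also form a system.

Mounoud [Mo] considers *approximately isometric systems*: the metrics converge in $C^k$ with $k\ge2$, and $(\varphi_n)$ lies in no compact subset of $\mathrm{Diff}(M)$. These are systems in our sense. Indeed, if $D\varphi_n$ were bounded, the transformation law
$$\partial_i\partial_j\varphi_n^a=\Gamma(g_n)^l_{ij}\,\partial_l\varphi_n^a-\big(\Gamma(h_n)^a_{bc}\circ\varphi_n\big)\,\partial_i\varphi_n^b\,\partial_j\varphi_n^c \tag{1}$$
would bound $\varphi_n^{\pm1}$ in $C^{k+1}$.

Following Zeghib [Z1], a vector $v\in TM$ is **approximately stable** if there are $v_n\to v$ in $TM$ with $|D\varphi_nv_n|$ bounded. It is **strongly** approximately stable if one can arrange $|D\varphi_nv_n|\to0$. Write $AS$ for the set of approximately stable vectors of $(\varphi_n)$, and $AS'$ for that of $(\varphi_n^{-1})$.

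The main theorem of [Mo] is the following. Our numbering follows the arXiv version.

**Statement M** ([Mo, Theorem 2.2]). *Every approximately isometric system has a subsequence with these properties.*

* **(M1)** *$AS$ is the tangent bundle of a Lipschitz foliation by hypersurfaces that are lightlike and totally geodesic for $g$. The same holds for $AS'$ and $h$.*
* **(M2)** *For $v\in TM\setminus AS$, the vector $D\varphi_nv$ tends to infinity and its direction approaches $(AS')^\perp$. Both convergences are uniform on compact subsets of $TM\setminus AS$.*
* **(M3)** *If $\sigma_n\to\sigma$ and $\sigma_n\circ\varphi_n\to\sigma'$ uniformly, with $\sigma_n$ continuous, then $\sigma'$ is constant along $AS^\perp$ and $\sigma$ is constant along $(AS')^\perp$.*

### Statement M is false

On the torus $(\mathbb R/2\pi\mathbb Z)^2$ with coordinates $(x,t)$, put $z=\sin x$, $f=z^2+\varepsilon^2$ and
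$$g^\pm_\varepsilon=dx^2\pm2\,dz\,dt-f\,dt^2,\qquad \varphi_\varepsilon(x,t)=\Big(x,\ t+\frac2\varepsilon\arctan\frac z\varepsilon\Big).$$
The determinant of $g^\pm_\varepsilon$ is $-(1+\varepsilon^2)$. These metrics are therefore Lorentzian, and they converge smoothly to the Lorentzian metrics $g_0^\pm$ as $\varepsilon\to0$. Since $\varphi_\varepsilon^*dt=dt+2\,dz/f$, we have
$$\varphi_\varepsilon^*g_\varepsilon^+=dx^2+2\,dz\Big(dt+\frac{2\,dz}f\Big)-f\Big(dt+\frac{2\,dz}f\Big)^2=g^-_\varepsilon .$$
Take $\varepsilon=1/n$. The maps are not equicontinuous, because the image of the segment $\{|x|\le\varepsilon,\ t=0\}$ winds more and more often around the $t$-circle. But wherever $\sin x\neq0$, the derivative $D\varphi_\varepsilon$ stays bounded. At those points $AS$ is the whole tangent plane, for every subsequence. So (M1) fails.

The error is in [Mo, Proposition 2.3], which claims that a bound on $D\varphi_n$ at one point propagates to all of $M$. The argument given there shows that the set of points with such a bound is open. It need not be closed.

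### Results

The first theorem has no extra hypothesis.

**Theorem A.** *Every system has a subsequence with the following properties. There is a nonempty closed set $Z\subset M$ carrying a Lipschitz lamination by hypersurfaces that are lightlike and totally geodesic for $g$. Its tangent hyperplane field $E$ is Lipschitz. Moreover:*

1. *$\|D\varphi_n\|\to\infty$ uniformly on $Z$, and $\|D\varphi_n\|$ is bounded on compact subsets of $M\setminus Z$.*
2. *$AS_x=E_x$ for $x\in Z$, and $AS_x=T_xM$ for $x\notin Z$. The strongly approximately stable vectors at $x$ form the space $AS_x^\perp$.*
3. *The same holds for $(\varphi_n^{-1})$ and $h$, with a pair $(Z',E')$. One has $Z=M$ if and only if $Z'=M$.*
4. *(M2) and (M3) hold.*

The second gives the full conclusion of Statement M in every case where it is true.

**Theorem B.** *A system has a subsequence satisfying (M1), (M2) and (M3) if and only if*
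$$\sup_n\ \min_{x\in M}\|D_x\varphi_n\|=\infty. \tag{D}$$
*Condition (D) holds automatically in each of these cases:*

* *(a) one of the sequences $(g_n)$, $(h_n)$ is constant;*
* *(b) one of the limits $g$, $h$ is lightlike geodesically complete.*

The other principal theorem of [Mo] is correct, and we prove it exactly as stated.

**Theorem C** ([Mo, Theorem 3.1]). *A Lorentzian metric on $\mathbf T^2$ whose curvature is constant along one of its lightlike foliations is flat.*

Finally, the counterexample can be placed in any manifold.

**Proposition D.** *If $M$ admits a Lorentzian metric, then $\mathrm{Diff}(M)$ does not act properly on the space of Lorentzian metrics, in any $C^k$ topology with $1\le k\le\infty$. On $S^3$, properness fails even for real-analytic metrics and diffeomorphisms.*

### Previous work, and what is simpler here

D'Ambra and Gromov [DG] obtained lightlike geodesic hypersurfaces from limits of graphs of isometries. Zeghib [Z1, Theorem 1.2] proved Statement M when $g_n=h_n=g$. He also announced the case $\varphi_n^*g\to g$ [Z1, §2.5]. Both cases fall under Theorem B(a).

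The proofs I know, in [Z1], [Mo] and [Me, §6.2], follow Zeghib's scheme:

1. Use the Cartan decomposition and a diagonal argument to find stable hyperplanes over a countable dense set.
2. Exponentiate them and propagate stability along the resulting plaques.
3. Show that the plaques are geodesic and do not cross.
4. Apply an extension lemma for non-crossing geodesic plaques to get a Lipschitz foliation.
5. Identify $AS$ at the remaining points.

We replace this scheme by one observation: *the normalized pullbacks of a fixed timelike 1-form are uniformly Lipschitz*. Their limit gives the hyperplane field at all points at once. The same estimate shows that this field is integrable and totally geodesic. No result of [Z1] or [Mo] is used.

The linear algebra in (2) below expresses the "discompactness one" of the Lorentz group, exploited by Carrière [Ca] and Zeghib. The short deductions of (M2) and (M3) follow the ideas of [Z1] and [Mo].

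The original proof of Theorem C uses Gauss–Bonnet formulas, the structure of foliations of the torus, developing maps and a completeness criterion for closed lightlike geodesics. Ours uses Stokes' theorem twice.

## 2. The inequality

The letter $C$ denotes positive constants independent of $n$ and of the point. Let $\nabla^n$, $\nabla$ and $\nabla^{\rm aux}$ be the Levi-Civita connections of $g_n$, $g$ and the auxiliary metric. Then $\nabla^n\to\nabla$ uniformly, so the tensors $\nabla^n-\nabla^{\rm aux}$ are uniformly bounded.

Choose a timelike line field for $h$, with $h$-unit generators $\pm T$, and put $\tau=\sqrt2\,h(T,\cdot)$. Then $h+\tau^2$ is positive definite and $h^{-1}(\tau,\tau)=-2$. After discarding finitely many $n$, we therefore have
$$|w|^2\le C\big(h_n(w,w)+\tau(w)^2\big),\qquad -3\le h_n^{-1}(\tau,\tau)\le-1 .$$
Define
$$\theta_n=\varphi_n^*\tau,\qquad u_n=\frac1{|\theta_n|},\qquad \alpha_n=u_n\theta_n .$$
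The forms are defined only up to sign. All computations are local, and we fix a sign for $\theta_n$ on each ball of a finite cover of $M$.

Taking $w=D\varphi_nv$ and using $\varphi_n^*h_n=g_n$, we get
$$C^{-1}|\theta_n(v)|\le|D\varphi_nv|\le C\big(|v|+|\theta_n(v)|\big). \tag{2}$$
Pulling back the bound on $h_n^{-1}(\tau,\tau)$ gives
$$u_n^2\le-g_n^{-1}(\alpha_n,\alpha_n)\le3u_n^2. \tag{3}$$
Since $|\alpha_n|=1$, it follows that $u_n\le C$. Then (2) yields
$$C^{-1}\le u_n(x)\,\|D_x\varphi_n\|\le C. \tag{4}$$

**Lemma.** *Put $e_n(v)=u_n|v|+|\alpha_n(v)|$. For all $v,w\in T_xM$,*
$$|du_n(v)|\le C\,e_n(v),\qquad |(\nabla^n_v\alpha_n)(w)|\le C\big(e_n(v)\,|w|+|v|\,|\alpha_n(w)|\big).$$

*Proof.* Since $\varphi_n$ is an isometry, $\nabla^n\theta_n=\varphi_n^*(\nabla^{h_n}\tau)$. The tensors $\nabla^{h_n}\tau$ are uniformly bounded. Hence (2) gives the basic inequality
$$|(\nabla^n_v\theta_n)(w)|\le C\,|D\varphi_nv|\,|D\varphi_nw|\le C\,u_n^{-2}\,e_n(v)\,e_n(w). \tag{$*$}$$
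As $e_n(w)\le C|w|$, we obtain the first estimate:
$$|du_n(v)|\le u_n^2\,|\nabla^{\rm aux}_v\theta_n|\le u_n^2\,|\nabla^n_v\theta_n|+Cu_n|v|\le C\,e_n(v).$$

For the second, split $w$ along $\ker\alpha_n$ and its auxiliary orthogonal complement.

If $\alpha_n(w)=0$, then $(\nabla^n_v\alpha_n)(w)=u_n(\nabla_v^n\theta_n)(w)$ and $e_n(w)=u_n|w|$. So $(*)$ gives the bound $Ce_n(v)|w|$.

If $w$ is orthogonal to $\ker\alpha_n$, then $(\nabla^{\rm aux}_v\alpha_n)(w)=0$, because $|\alpha_n|\equiv1$. So $|(\nabla^n_v\alpha_n)(w)|\le C|v||w|=C|v||\alpha_n(w)|$. ∎

## 3. Proof of Theorem A

### Step 1. The limit

By (4), we may pass to a subsequence with $\min u_n\to0$. By the Lemma, $u_n$ and $\alpha_n$ are uniformly Lipschitz. By Arzelà–Ascoli, a further subsequence satisfies $u_n\to u$ and $\alpha_n\to\alpha$ uniformly. Here $u\geq0$ is a Lipschitz function, and $\alpha$ is a Lipschitz unit 1-form defined up to sign. Put
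$$Z=\{u=0\}\neq\emptyset,\qquad E=\ker\alpha|_Z .$$
By (3), $E$ is lightlike. Assertion 1 follows from (4).

Extract once more so that the same construction applies to $(\varphi_n^{-1})$, giving $(Z',E')$. Everything below applies to both sequences. Since $D_x\varphi_n$ and its inverse have comparable norms, $Z=M$ if and only if $Z'=M$. This accounts for assertion 3.

The Lemma passes to the limit in the following form. Put $e(v)=u|v|+|\alpha(v)|$. Let $c$ be a smooth curve and $W$ a smooth vector field along it. The functions $u(c)$ and $\alpha(W)$ are locally Lipschitz, and each satisfies its inequality below wherever it is differentiable:
$$\Big|\frac d{dt}u(c)\Big|\le C\,e(\dot c),\qquad \Big|\frac d{dt}\alpha(W)-\alpha(\nabla_tW)\Big|\le C\big(e(\dot c)\,|W|+|\dot c|\,|\alpha(W)|\big). \tag{5}$$
To see this, integrate the inequalities of the Lemma over $[t_0,t_1]$ and let $n\to\infty$. Then divide by $t_1-t_0$ and shrink the interval.

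### Step 2. The leaves

Fix $r>0$ such that each exponential map $\exp_x$ of $g$ embeds the ball $\{|v|<r\}$. Let $x\in Z$ and $v,w\in E_x$, with $|v|<r$. For $0\le t\le1$ and small $s$, put
$$F(s,t)=\exp_x\big(t(v+sw)\big),\qquad V=\partial_tF,\qquad J=\partial_sF .$$
We apply (5) three times, allowing $C$ to depend on $F$.

* *Along the $t$-curves, with $W=V$.* Since $\nabla_tV=0$, the function $\rho=u(F)+|\alpha(V)|$ satisfies $|\partial_t\rho|\le C\rho$ almost everywhere. It vanishes at $t=0$. By Gronwall's lemma, $u(F)\equiv0$ and $\alpha(V)\equiv0$.
* *Along the $s$-curves, with $W=V$.* Since $u(F)$ and $\alpha(V)$ vanish identically, we get $|\alpha(\nabla_sV)|\le C|\alpha(J)|$ everywhere.
* *Along the $t$-curves, with $W=J$.* Since $\nabla_tJ=\nabla_sV$ and $e(V)=0$, we get $|\partial_t\,\alpha(J)|\le C|\alpha(J)|$ almost everywhere. As $J=0$ at $t=0$, Gronwall's lemma gives $\alpha(J)\equiv0$.

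Thus the smooth hypersurface
$$S_x=\exp_x\{v\in E_x:\ |v|<r\}$$
lies in $Z$ and is everywhere tangent to $E$. If $c$ lies in $S_x$ and $W$ is tangent to $S_x$, then (5) gives $\alpha(\nabla_tW)=0$. So $S_x$ is totally geodesic.

These hypersurfaces form a Lipschitz lamination, by the usual uniqueness argument. Near a point of $Z$, choose coordinates $(y,y_m)\in\mathbb R^{m-1}\times\mathbb R$ in which $\ker\alpha$ has equation $dy_m=a(y,y_m)\cdot dy$, with $a$ Lipschitz. For $x\in Z$ near the origin, $S_x$ contains a graph $y_m=p(y)$ through $x$ over a fixed ball, and $dp=a(y,p)\cdot dy$. By Gronwall's lemma along rays, any two such graphs satisfy
$$C^{-1}|p_1(0)-p_2(0)|\le|p_1(y)-p_2(y)|\le C\,|p_1(0)-p_2(0)| .$$
Hence they are equal or disjoint, and $(y,p(0))\mapsto(y,p(y))$ is a bi-Lipschitz lamination chart. When $Z=M$, it is a foliation chart.

### Step 3. The stable vectors

Fix any sequence $x_n\to x$. If $x\notin Z$, then $D_{x_n}\varphi_n$ is bounded, so $AS_x=T_xM$.

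Now let $x\in Z$ and $v\in T_xM$. If $v\in E_x$, then $v$ is a limit of vectors $v_n\in\ker\alpha_n(x_n)$, whose images are bounded by (2). If $v\notin E_x$, and $v_n\in T_{x_n}M$ tends to $v$, then
$$|D\varphi_nv_n|\ge\frac{|\alpha_n(v_n)|}{C\,u_n(x_n)}\longrightarrow\infty. \tag{6}$$
Hence $AS_x=E_x$.

Let $N_n$ be the vector field $g_n$-dual to $\alpha_n$. It converges uniformly to the Lipschitz field $N$ that is $g$-dual to $\alpha$, and $N$ spans $E^\perp$ on $Z$. The vector $D\varphi_nN_n$ is $u_n$ times the $h_n$-dual of $\tau$, so
$$|D\varphi_nN_n|\le Cu_n. \tag{7}$$
Thus every vector of $AS^\perp$ is strongly approximately stable.

Conversely, suppose $v_n\in T_{x_n}M$ tends to $v\in T_xM$ and $|D\varphi_nv_n|\to0$. We have just seen that any $w\in AS_x$ is a limit of vectors $w_n$ at the same points $x_n$, with bounded images. Therefore
$$g(v,w)=\lim h_n(D\varphi_nv_n,D\varphi_nw_n)=0 .$$
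This proves assertion 2. The proof applies, with the same $Z$ and $E$, to every further subsequence.

### Step 4. Proof of (M2)

By compactness, it suffices to consider vectors $v_n\to v\notin AS$ along an arbitrary subsequence. By (6), $|D\varphi_nv_n|\to\infty$. The unit vectors $w_n=D\varphi_nv_n/|D\varphi_nv_n|$ therefore satisfy $|D\varphi_n^{-1}w_n|\to0$. By Step 3 applied to the inverses, every accumulation point of $(w_n)$ lies in $(AS')^\perp$.

### Step 5. Proof of (M3)

Off $Z$ we have $AS^\perp=0$, and there is nothing to prove. Let $x\in Z$. Let $c_n$ and $c$ be the integral curves of $N_n$ and $N$ starting at $x$, on a short time interval.

The field $N$ is Lipschitz and tangent to $S_x$. Hence $c$ stays in $Z$, and $c_n\to c$ uniformly. By (7), the length of $\varphi_n\circ c_n$ is at most $C\int u_n(c_n)\,dt$, which tends to $0$. Since $\sigma_n\to\sigma$ uniformly and $\sigma$ is uniformly continuous,
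$$\sigma'(c(t))-\sigma'(x)=\lim_n\big[\sigma_n(\varphi_n(c_n(t)))-\sigma_n(\varphi_n(x))\big]=0 .$$
The assertion about $\sigma$ follows by symmetry. ∎

## 4. Proof of Theorem B

If (D) holds, first pass to a subsequence with $\min_x\|D_x\varphi_n\|\to\infty$. Theorem A then gives $Z=Z'=M$, and hence (M1), (M2) and (M3).

Conversely, suppose (M1) and (M2) hold. The auxiliary unit normals to $AS$ form a compact subset of $TM\setminus AS$ that meets every fibre. Applying (M2) to this set gives (D).

For the last assertion, take the subsequence of Theorem A and suppose $Z\neq M$. We show that $h$ is lightlike incomplete and that $(h_n)$ is not constant. Since also $Z'\ne M$, the same then follows for $g$ and $(g_n)$.

Any two points of $M$ are joined by a broken lightlike $g$-geodesic. Indeed, lightlike vectors span each tangent space, so the set reachable from any point is open by the inverse function theorem, and $M$ is connected. Hence there is a lightlike $g$-geodesic $\gamma:[0,1]\to M$ that meets $Z$ exactly at $t=1$. We have $\dot\gamma(1)\notin E$, since otherwise $\gamma$ would lie in $S_{\gamma(1)}\subset Z$ near $t=1$.

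On $M\setminus Z$ the derivatives $D\varphi_n$ are locally uniformly bounded. By (1) and Arzelà–Ascoli, a subsequence converges there in $C^1_{\rm loc}$. By (1) again, it converges in $C^2_{\rm loc}$. The limit $\psi$ satisfies $\psi^*h=g$. So $\delta=\psi\circ\gamma$ is a lightlike $h$-geodesic on $[0,1)$. By (2),
$$|\dot\delta(t)|\ge\frac{|\alpha(\dot\gamma(t))|}{C\,u(\gamma(t))}\longrightarrow\infty\qquad(t\to1).$$
Thus $\delta$ does not extend as a geodesic to $t=1$, and $h$ is lightlike incomplete.

Suppose now that $h_n=h$ for all $n$. Near $\gamma(0)$, the maps $\varphi_n$ converge in $C^1$ to the local diffeomorphism $\psi$. Hence $v_n=D\varphi_n^{-1}(\dot\delta(0))$ tends to $\dot\gamma(0)$. By continuous dependence for ordinary differential equations, the $g_n$-geodesic with initial velocity $v_n$ is defined on $[0,1]$ for large $n$. Its image under $\varphi_n$ is an $h$-geodesic on $[0,1]$ with initial velocity $\dot\delta(0)$. This extends $\delta$, a contradiction. ∎

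## 5. Proof of Theorem C

After passing to a double cover if necessary, the foliation is spanned by a nowhere zero lightlike field $X$. Since $g(\nabla X,X)=0$ and $X^\perp=\mathbb RX$, we have $\nabla X=\omega\otimes X$ for a 1-form $\omega$. Then $R(v,w)X=d\omega(v,w)X$, so $d\omega=K\,\mathrm{vol}$ for a suitable orientation, where $K$ is the curvature. The form $\xi=g(X,\cdot)$ satisfies $d\xi=\omega\wedge\xi$.

The hypothesis says that $dK=k\xi$ for a smooth function $k$. Put $\beta=\omega\wedge dK$. Using $d(k\xi)=0$, we find
$$\beta=k\,d\xi=-dk\wedge\xi,\qquad\text{so}\qquad k\beta=-dk\wedge dK .$$
For every $\varepsilon>0$, the form
$$\frac{k^2}{k^2+\varepsilon}\,\beta=-\tfrac12\,d\big(\log(k^2+\varepsilon)\,dK\big)$$
is therefore exact. As $\varepsilon\to0$ it converges pointwise and boundedly to $\beta$, because $\beta=k\,d\xi$ vanishes wherever $k$ does. Hence $\int\beta=0$. By Stokes' theorem,
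$$\int K^2\,\mathrm{vol}=\int K\,d\omega=\int\omega\wedge dK=\int\beta=0 .$$
So $K\equiv0$. ∎

Consequently, if a system on $\mathbf T^2$ converges in $C^2$ and satisfies (D), both limits are flat: apply (M3) to the curvatures. This is the corrected form of [Mo, Corollary 3.4].

Condition (D) cannot be dropped here. Where $\sin x\ne0$, the limits $g_0^\pm$ of Section 1 are locally isometric to $dx^2/f-f\,dt^2$ with $f=\sin^2x$. Their curvature is $-f''/2=-\cos2x$.

## 6. Proof of Proposition D

The construction adapts the classical change between ingoing and outgoing Eddington–Finkelstein coordinates. That change also underlies the two extensions of Misner space [HE, §5.8] and the generic reflections of [BM].

Let $P\to B$ be a principal circle bundle with connection form $\vartheta$. Let $q$ be a Riemannian metric on $B$, and let $z:B\to\mathbb R$ attain $0$ as a regular value. For $0\le\varepsilon\le1$, put $f=z^2+\varepsilon^2$ and
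$$g_\varepsilon^\pm=q\pm2\,dz\,\vartheta-f\vartheta^2 .$$

These tensors depend smoothly on $\varepsilon$, and they are Lorentzian. Where $f>0$, this follows from
$$g^\pm_\varepsilon=q+\frac{dz^2}f-f\Big(\vartheta\mp\frac{dz}f\Big)^2 .$$
Where $f=0$, they are positive definite on $\ker dz\cap\ker\vartheta$. On the orthogonal plane spanned by the fibre generator and the horizontal unit gradient direction of $z$, their determinant is $-|dz|_q^2<0$.

For $\varepsilon>0$, let $\varphi_\varepsilon$ rotate each fibre by the angle $\int_1^z2\,d\zeta/(\zeta^2+\varepsilon^2)$. Then $\varphi_\varepsilon^*\vartheta=\vartheta+2\,dz/f$, so $\varphi_\varepsilon^*g^+_\varepsilon=g_\varepsilon^-$. The angle changes by $\pi/\varepsilon$ between $z=-\varepsilon$ and $z=\varepsilon$. Hence the family $(\varphi_\varepsilon)$ is not equicontinuous.

**The sphere.** Take the Hopf fibration $S^3\to S^2$ with its standard connection, the round metric $q$ and the height function $z$. All the data are real-analytic. This proves the assertion about $S^3$.

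**General $M$.** Take $P=S^1\times B$ and $\vartheta=dt$, where $(B,q)$ is a closed hemisphere of the unit sphere $S^{m-1}$. Choose $z$ equal to $1$ near $\partial B$. We need an embedding $P\subset M$ and a line field on $M$ that equals $\mathbb R\partial_t$ on $P$.

If $m=2$, then $M$ is a torus or a Klein bottle. Take the line field tangent to a circle fibration, and let $P$ be a neighbourhood of a fibre.

If $m\ge3$, embed $P$ in a coordinate ball. Take any line field on $M$, which exists because $M$ is Lorentzian, and orient it over that ball. Any two maps $P\to S^{m-1}$ are homotopic, because $P\simeq S^1$ and $S^{m-1}$ is simply connected. So the line field can be deformed to equal $\mathbb R\partial_t$ on $P$.

Extend $q+dt^2$ to a Riemannian metric $Q$ on $M$, and let $\pm\eta$ be the $Q$-unit covectors dual to the line field. Outside $P$, put
$$g^\pm_\varepsilon=Q-(2+\varepsilon^2)\eta^2,\qquad\varphi_\varepsilon=\mathrm{id}.$$
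These formulas agree with the previous ones near $\partial P$. The sets $\mathcal K^\pm=\{g^\pm_\varepsilon:0\le\varepsilon\le1\}$ are compact, but $\{\varphi:\varphi^*\mathcal K^+\cap\mathcal K^-\ne\emptyset\}$ is not equicontinuous. So the action is not proper. ∎

**Consequences.** The example on $S^3$ disproves the properness conjecture for simply connected manifolds that [Mo] attributes to [DG]. It also contradicts [Mo, Corollary 2.10] and the properness statements announced without detailed proof in [Z1, §2.5] and [Z2, Theorem 1.5]. Zeghib's theorems on isometries of a fixed metric are unaffected.

For $m\ge3$, even the weak form of Statement M in the introduction of [Mo] fails. That form asserts that $\mathcal K^+$ and $\mathcal K^-$ each contain a metric with a totally geodesic lightlike foliation of codimension one. Along a leaf of such a foliation, the normal line $\mathbb RN$ is parallel. So $R(w,N)N\in\mathbb RN$ for all $w\in N^\perp$, which gives $\mathrm{Ric}(N,N)=0$. But near $\partial P$ in $P$, every metric of $\mathcal K^\pm$ equals $q-(1+\varepsilon^2)dt^2$. There $\mathrm{Ric}(N,N)=(m-2)\,q(N,N)>0$ for every nonzero lightlike $N$.
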